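\documentclass[10pt,a4paper]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}[prp]{Lemma}
\newtheorem{cor}[prp]{Corollary}
\newtheorem{thm}[prp]{Theorem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\GL}{GL}

\title[Simple modules and stable equivalence of Morita type]{Congruences for the number of simple modules under stable equivalences of Morita type}
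\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10, 16D90, 16E40, 20C20}
\keywords{stable equivalence of Morita type; Auslander--Reiten conjecture; symmetric algebra; Hochschild homology; K\"ulshammer ideal; block.}

\begin{document}

\begin{abstract}
We give a trace formula for the difference between the numbers of simple modules of two symmetric algebras that are stably equivalent of Morita type. We deduce that this difference is even in characteristic $2$, and divisible by $3$ in characteristic $3$, as soon as one of the algebras has a symmetrising form that vanishes on fourth powers, respectively on cubes. This applies to every block of positive defect whose defect groups have exponent at most $4$, respectively $3$.
\end{abstract}

\maketitle

\section*{Introduction}

The tame symmetric algebras of dihedral, semi-dihedral and quaternion type have been compared up to stable equivalence of Morita type by Zhou and Zimmermann \cite{ZZ} and by Taillefer \cite{T}, mainly through K\"ulshammer ideals and Hochschild cohomology. The Brauer graph algebras were recently classified in \cite{LCLX}. One purpose of such classifications is to test the conjecture of Auslander and Reiten that stably equivalent algebras have the same number of non-projective simple modules \cite[Conjecture (5), p.~409]{ARS}. This is not the conjecture on self-extensions, with the same name, to which a counterexample is given in \cite{O2}.

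Mart\'inez-Villa proved the conjecture for representation-finite algebras over an algebraically closed field \cite{MV1} and reduced it to selfinjective algebras \cite{MV2}. It holds for special biserial algebras \cite{AZ}. For stable equivalences of Morita type it holds for the algebras of the three types above \cite{ZZ} and for symmetric algebras of polynomial growth \cite{ZZ2}. In these cases a great deal is known about the module category. For general stable equivalences of Morita type, Liu, Zhou and Zimmermann showed that the conjecture amounts to the invariance of $\dim\HH_0$ \cite{LZZ}, and Pan showed that it amounts to the invariance of the $K$-theory spectrum \cite{P}. These are reformulations, and by themselves they do not restrict the number of simple modules.

We obtain such a restriction for a class of symmetric algebras defined by a linear condition. The condition concerns only one of the two algebras and makes no reference to representation type, to a grading or to the bimodules giving the equivalence. It holds for every $2$-block whose non-trivial defect groups have exponent at most $4$ and for every $3$-block whose defect groups have exponent $3$. We do not prove the conjecture: what we obtain is a congruence modulo the characteristic, and only in characteristics $2$ and $3$.

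The idea is to write the difference between the numbers of simple modules as the trace of a single operator, and then to expand this trace in two ways. The expansions are state sums, of the kind introduced by Fukuma, Hosono and Kawai \cite{FHK}, on a square and on a hexagon with opposite sides identified. They are invariant under rotations of order $4$ and $3$. Modulo the characteristic only the fixed terms remain, and these are controlled by the power maps on $\HH_0$ studied by K\"ulshammer \cite{K}. No topology is needed in the proofs.

Section \ref{sec:questions} introduces the algebras and states the main theorem. In Section \ref{sec:general} we replace a stable equivalence of Morita type by an extension of algebras, and in Section \ref{sec:trace} we prove the trace formula, which holds in every characteristic. Characteristics $2$ and $3$ are treated in Sections \ref{sec:two} and \ref{sec:three}, and blocks in Section \ref{sec:blocks}.

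Throughout, $K$ is an algebraically closed field, algebras and modules are finite-dimensional over $K$, and $\ot=\ot_K$. We write $\ell(A)$ for the number of isomorphism classes of simple $A$-modules.

\section{The questions studied in this paper}\label{sec:questions}

\subsection{The algebras involved}

Let $A$ be an indecomposable symmetric algebra that is not simple. It has no projective simple module, so that $\soc A\subseteq\rad A$. Its centre $Z(A)$ is local, and we denote by $\rho\colon Z(A)\to K$ the residue map. Fix a primitive idempotent $e$ and a non-zero element $\sigma$ of the one-dimensional space $e(\soc A)e$.

Let $t$ be a symmetrising form on $A$. The linear forms that vanish on the commutator space $[A,A]$ are the forms $t(z\,\cdot)$ with $z\in Z(A)$, and such a form is symmetrising if and only if $\rho(z)\neq0$. Since $z\sigma=\rho(z)\sigma$ and $t(\sigma)\neq0$, this happens if and only if the form is non-zero on $\sigma$.

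Now suppose that $\car(K)=p>0$ and that $q>1$ is a power of $p$. Recall that $a\mapsto a^q$ induces an additive map on $\HH_0(A)=A/[A,A]$, see \cite{K}.

\begin{lem}\label{lem:condition}
The following are equivalent:
\begin{enumerate}[(i)]
\item some symmetrising form on $A$ vanishes on $a^q$ for all $a\in A$;
\item some symmetrising form on $A$ vanishes on $a^q$ for all $a\in\rad A$;
\item $\sigma$ does not belong to $[A,A]+\operatorname{span}\{a^q : a\in\rad A\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The description of symmetrising forms above shows that (ii) and (iii) are equivalent, and (i) implies (ii). Let $t$ be as in (ii). For each simple module $S$, let $\chi_S$ be its character and let $e_S$ be a primitive idempotent with $e_SS\neq0$. The form $t'=t-\sum_St(e_S)\chi_S$ agrees with $t$ on $\rad A$, hence it is symmetrising, and it vanishes on each $e_S$. The additive map $a\mapsto t'(a^q)$ therefore vanishes on $\rad A+[A,A]+\sum_SKe_S=A$.
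\end{proof}

When these conditions hold we say that $A$ satisfies $(\mathrm{K}_q)$. This is the case if the $q$-th power of every element of $\rad A$ lies in $[A,A]$, that is, if the K\"ulshammer ideal attached to $q$ is the Reynolds ideal. The condition is weaker than this: for $n\geqslant2$, the algebra $K[x]/(x^n)$ satisfies $(\mathrm{K}_q)$ exactly when $q$ does not divide $n-1$.

\subsection{The number of simple modules}

A stable equivalence of Morita type between $A$ and $B$ is given by bimodules ${}_AM_B$ and ${}_BN_A$, projective on each side, such that
\begin{equation}\label{eq:morita}
M\ot_BN\cong A\oplus P\qquad\text{and}\qquad N\ot_AM\cong B\oplus Q
\end{equation}
as bimodules, where $P$ and $Q$ are projective bimodules. The question is whether $\ell(A)=\ell(B)$ when neither algebra has a simple direct factor. Our main result is the following.

\begin{thm}\label{thm:main}
Let $A$ be an indecomposable symmetric algebra that is not simple. Let $B$ be any algebra with no simple direct factor that is stably equivalent of Morita type to $A$.
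\begin{enumerate}[(1)]
\item If $\car(K)=2$ and $A$ satisfies $(\mathrm{K}_4)$, then $\ell(A)\equiv\ell(B)\pmod 2$.
\item If $\car(K)=3$ and $A$ satisfies $(\mathrm{K}_3)$, then $\ell(A)\equiv\ell(B)\pmod 3$.
\end{enumerate}
In both cases $\dim Z(A)\equiv\dim Z(B)$ modulo the characteristic.
\end{thm}

We shall show in Proposition \ref{prop:blocks} that a block satisfies $(\mathrm{K}_q)$ whenever some central element of a defect group $D$ is not conjugate to the $q$-th power of an element of $D$.

\section{General facts on stable equivalences of Morita type and on dual bases}\label{sec:general}

In this section and the next, $\car(K)$ is arbitrary. The algebra $A$ is indecomposable, symmetric and not simple, and $B$ is an algebra with no simple direct factor that is stably equivalent of Morita type to $A$. We use two known results.
\begin{itemize}
\item The algebra $B$ is indecomposable and symmetric \cite[Proposition 2.1 and Corollary 2.4]{L}.
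\item The bimodules in \eqref{eq:morita} can be chosen so that $N\cong\Hom_{B^{\mathrm{op}}}(M,B)$; see \cite{DMV} and \cite[Lemma 4.1]{CPX}.
\end{itemize}

\subsection{Hochschild homology in degree zero}

For an $A$-$A$-bimodule $Y$, set $Y_\natural=Y/[A,Y]$, and use the same notation for $B$-$B$-bimodules. The next lemma is implicit in \cite{LZZ}.

\begin{lem}\label{lem:HH0}
We have $\dim\HH_0(B)-\dim\HH_0(A)=\ell(B)-\ell(A)$.
\end{lem}

\begin{proof}
Since $(M\ot_BN)_\natural\cong(N\ot_AM)_\natural$, we have
\[\dim\HH_0(A)+\dim P_\natural=\dim\HH_0(B)+\dim Q_\natural.\]
Let $e,f$ be primitive idempotents and $Y=Ae\ot fA$. Then $Y_\natural\cong fAe$, and $Y\ot_A-$ acts on the Grothendieck group of projective modules with trace $\dim fAe$. The two composites of the maps induced by $M$ and $N$ on these Grothendieck groups have the same trace. Hence $\ell(A)+\dim P_\natural=\ell(B)+\dim Q_\natural$, and we subtract.
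\end{proof}

\subsection{The extension attached to a stable equivalence}

By \eqref{eq:morita}, $M$ is a projective generator on each side. Therefore $\Lambda=\End_{B^{\mathrm{op}}}(M)$ is Morita equivalent to $B$ and contains $A$ as a unital subalgebra. As an $A$-$A$-bimodule, $\Lambda\cong M\ot_BN\cong A\oplus P$. Fix a symmetrising form $s$ on $\Lambda$.

The bimodule $A$ is indecomposable and not projective. Consequently every endomorphism of it that factors through a projective bimodule belongs to $\rad Z(A)$.

\begin{lem}\label{lem:extension}
The restriction of $s$ to $A$ is a symmetrising form. The orthogonal space $A^\perp$ is a projective $A$-$A$-bimodule, and $\Lambda=A\oplus A^\perp$.
\end{lem}

\begin{proof}
Write the inclusion as $\iota=(\iota_1,\iota_2)\colon A\to A\oplus P$, with $\iota_1\in Z(A)$. Suppose that $\iota_1$ is not invertible, and let $S$ be a simple $A$-module. Then $\iota_1$ annihilates $S$, so the natural map $S\to\Lambda\ot_AS$ factors through the projective module $P\ot_AS$. By adjunction, the identity of $\Lambda\ot_AS$ factors through the projective $\Lambda$-module $\Lambda\ot_AP\ot_AS$. Thus $\Lambda\ot_AS$ is projective over $\Lambda$, hence over $A$. This is impossible, because $S$ is a direct summand of it.

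Therefore $\iota$ is a split monomorphism with projective cokernel. As $A\ot A^{\mathrm{op}}$ is symmetric, both $\iota$ and its $K$-dual are isomorphisms in the stable category of bimodules. So is the composite
\[A\longrightarrow\Lambda\cong\Hom_K(\Lambda,K)\longrightarrow\Hom_K(A,K),\qquad a\longmapsto s(a\,\cdot).\]
Its source and target are both isomorphic to the indecomposable non-projective bimodule $A$, so it is an isomorphism. Hence $s$ is non-degenerate on $A$, and $A^\perp$ is a complementary sub-bimodule isomorphic to $\Lambda/A$.
\end{proof}

From now on $t=s|_A$ and $P=A^\perp$, and $E\colon\Lambda\to A$ is the projection with kernel $P$. It is a map of bimodules and $s=t\circ E$.

\subsection{Dual bases}

Fix a complete set of orthogonal primitive idempotents in $A$. Choose a basis $\B$ of $A$ in which each element lies in some $eAf$, with $e,f$ in this set. Let $(a^*)_{a\in\B}$ be the dual basis for $t$; if $a\in eAf$, then $a^*\in fAe$. For all $y,y'\in A$ we have
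\begin{equation}\label{eq:slide}
\sum_{a\in\B}a^*\ot a=\sum_{a\in\B}a\ot a^*,\qquad
\sum_{a\in\B}a^*\ot yay'=\sum_{a\in\B}y'a^*y\ot a,
\end{equation}
as one sees by pairing the second factor with an arbitrary element of $A$.

Write $P=\bigoplus_{v\in V}AvA$, where $V$ is a finite set of elements $v=e_vvf_v$ such that $Ae_v\ot f_vA\to AvA$ is bijective, the idempotents $e_v,f_v$ being in our set. Since $s$ is non-degenerate on $P$, there are unique elements $v^*\in P$ such that
\begin{equation}\label{eq:vstar}
s(v^*xwy)=\delta_{v,w}\,t(xe_v)\,t(f_vy)\qquad(w\in V,\ x,y\in A).
\end{equation}
Uniqueness gives $v^*=f_vv^*e_v$, and \eqref{eq:vstar} gives
\begin{equation}\label{eq:E}
E(v^*xw)=\delta_{v,w}\,t(xe_v)\,f_v,\qquad E(wyv^*)=\delta_{v,w}\,t(f_vy)\,e_v.
\end{equation}

The non-zero elements $avb$, with $a,b\in\B$ and $v\in V$, form a basis of $P$. By \eqref{eq:vstar}, the dual basis consists of the elements $b^*v^*a^*$, and $b^*v^*a^*=0$ whenever $avb=0$. In particular $P=\bigoplus_vAv^*A$ with $Av^*A\cong Af_v\ot e_vA$, and for all $\lambda\in\Lambda$,
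\begin{equation}\label{eq:expand}
\lambda=E(\lambda)+\sum_{v,a,b}s(\lambda\,b^*v^*a^*)\,avb.
\end{equation}
In such sums the letters $u,v,w$ run over $V$ and the other summation variables run over the whole of $\B$.

Finally, consider the element
\[\sum_i\xi_i\ot\eta_i=1\ot1+\sum_{w,a}aw\ot w^*a^*\ \in\ \Lambda\ot_A\Lambda.\]
It follows from \eqref{eq:E} that
\begin{equation}\label{eq:casimir}
\sum_i\xi_iE(\eta_i\lambda)=\lambda\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
The right $A$-module $\Lambda$ is projective, and $\eta\mapsto E(\eta\,\cdot)$ identifies $\Lambda$ with $\Hom_{A^{\mathrm{op}}}(\Lambda,A)$. Hence $\xi\ot\eta\mapsto\xi E(\eta\,\cdot)$ is an isomorphism of $\Lambda$-$\Lambda$-bimodules from $\Lambda\ot_A\Lambda$ to $\End_{A^{\mathrm{op}}}(\Lambda)$. It sends $\sum_i\xi_i\ot\eta_i$ to the identity, so this element commutes with $\Lambda$. For $z\in Z(A)$, the relative trace $\Tr(z)=\sum_i\xi_iz\eta_i$ is therefore central in $\Lambda$.

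\begin{lem}\label{lem:residue}
For every $z\in Z(A)$, the element $\Tr(z)-\rho(z)$ of $Z(\Lambda)$ is nilpotent.
\end{lem}

\begin{proof}
For $\mu,\mu'\in Z(\Lambda)$, the element $E(\mu\mu')-E(\mu)E(\mu')$ of $Z(A)$ is an endomorphism of $A$ that factors through $P$. Hence $\rho\circ E\colon Z(\Lambda)\to K$ is a homomorphism of algebras. As $Z(\Lambda)$ is local, it is the residue map. By \eqref{eq:E},
\[E(\Tr(z))=z+\sum_wt(f_wz)\sum_aae_wa^*.\]
Each element $\sum_aae_wa^*$ is an endomorphism of $A$ that factors through $A\ot A$, by \eqref{eq:slide}. Therefore $\rho(E(\Tr(z)))=\rho(z)$.
\end{proof}

\section{A trace formula}\label{sec:trace}

Set $\tau=\dim P_\natural=\sum_v\dim f_vAe_v$. For $z\in Z(A)$, define
\begin{equation}\label{eq:X}
X(z)=\sum_{v,w}\ \sum_{x_1,x_2,x_3,x_4}t(z\,x_1^*x_2^*x_3^*x_4^*)\ s(w^*x_1v^*x_2\,w\,x_3\,v\,x_4).
\end{equation}

\begin{thm}\label{thm:trace}
For every $z\in Z(A)$, the following equality holds in $K$:
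\[\rho(z)\bigl(\ell(B)-\ell(A)\bigr)=2\rho(z)\tau+X(z).\]
\end{thm}

\begin{proof}
Consider $\Lambda_\natural=\Lambda/[A,\Lambda]=\HH_0(A)\oplus P_\natural$ and the maps
\[\pi\colon\Lambda_\natural\to\HH_0(\Lambda),\quad\lambda\mapsto\lambda,
\qquad
\theta\colon\HH_0(\Lambda)\to\Lambda_\natural,\quad\lambda\mapsto\sum_iz\eta_i\lambda\xi_i.\]
The class of $z\eta\lambda\xi$ in $\Lambda_\natural$ depends only on $\lambda$ and on $\xi\ot\eta\in\Lambda\ot_A\Lambda$. Since $\sum_i\xi_i\ot\eta_i$ commutes with $\Lambda$, the formula for $\theta$ vanishes on $[\Lambda,\Lambda]$, so $\theta$ is well defined. We compare the traces of $\pi\theta$ and $\theta\pi$.

The map $\pi\theta$ is multiplication by $\Tr(z)$. By Lemma \ref{lem:residue} and Morita invariance, its trace is $\rho(z)\dim\HH_0(B)$.

The map $\theta\pi$ is the sum of multiplication by $z$, whose trace is $\rho(z)(\dim\HH_0(A)+\tau)$, and of the map
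\[W\colon\lambda\longmapsto\sum_{w,a}z\,w^*a^*\lambda\,aw.\]
We compute the traces of the two diagonal blocks of $W$.

By \eqref{eq:E}, the block on $\HH_0(A)$ sends $x$ to $\sum_w\chi_w(x)\,zf_w$, where $\chi_w(x)=\sum_at(a^*xae_w)$ is the character of $Ae_w$. Its trace is
\[\sum_w\chi_w(zf_w)=\rho(z)\sum_w\dim f_wAe_w=\rho(z)\tau.\]

The space $P_\natural$ has a basis formed by the classes of the elements $v^*b$ with $v\in V$ and $b\in\B\cap e_vAf_v$. Put
\[\varphi_{v,b}(\lambda)=\sum_cs(\lambda\,c\,v\,b^*c^*).\]
The element $\sum_ccvb^*c^*$ belongs to $P$ and commutes with $A$, so $\varphi_{v,b}$ vanishes on $A$ and on $[A,\Lambda]$. For $b'\in\B\cap e_wAf_w$, \eqref{eq:vstar} gives
\[\varphi_{v,b}(w^*b')=\delta_{v,w}\sum_ct(b'c)\,t(b^*c^*)=\delta_{v,w}\,\delta_{b,b'}.\]
Thus the $\varphi_{v,b}$ are the coordinate forms, and the block of $W$ on $P_\natural$ has trace
\begin{equation}\label{eq:raw}
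\sum_{v,b}\varphi_{v,b}\bigl(W(v^*b)\bigr)=\sum_{v,w,a,b,c}s(w^*\,a^*\,v^*\,ba\,w\,c\,v\,b^*c^*z).
\end{equation}
Here $b$ may run over all of $\B$, because $v^*b=0$ or $vb^*=0$ when $b\notin e_vAf_v$.

It remains to identify \eqref{eq:raw} with $X(z)$. For $y_1,\dots,y_4\in A$ we have
\begin{align*}
\sum_{a,b,c}t(y_1a^*)\,t(y_2ba)\,t(y_3c)\,t(y_4b^*c^*z)
&=\sum_bt(y_2by_1)\,t(y_4b^*y_3z)\\
&=t(zy_1y_2y_3y_4).
\end{align*}
Therefore, in $A^{\ot4}$,
\begin{equation}\label{eq:face}
\sum_{a,b,c}a^*\ot ba\ot c\ot b^*c^*z=\sum_{x_1,\dots,x_4}t(z\,x_1^*x_2^*x_3^*x_4^*)\ x_1\ot x_2\ot x_3\ot x_4,
\end{equation}
and \eqref{eq:raw} is equal to $X(z)$. We have shown that
\[\rho(z)\dim\HH_0(B)=\rho(z)\bigl(\dim\HH_0(A)+2\tau\bigr)+X(z),\]
and the result follows from Lemma \ref{lem:HH0}.
\end{proof}

\section{Algebras in characteristic 2}\label{sec:two}

The sum \eqref{eq:X} is not invariant term by term under a quarter turn, because the $v$ and the $v^*$ are different generators of $P$. We first rewrite it in a form that is. The lemma holds in every characteristic.

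\begin{lem}\label{lem:square}
For $z\in Z(A)$, the scalar $X(z)$ is the sum of the products
\begin{multline}\label{eq:square}
t(z\,b_1x_1^*\,b_2x_2^*\,b_3x_3^*\,b_4x_4^*)\ s(v_1x_1\,v_2x_2\,v_3x_3\,v_4x_4)\\
\times s(v_3^*b_2^*v_1^*b_4^*)\ s(v_4^*b_3^*v_2^*b_1^*)
\end{multline}
over all families $(v_i,x_i,b_i)_{i\in\mathbb Z/4}$ of elements of $V\times\B\times\B$. The product \eqref{eq:square} is invariant under the shift $i\mapsto i+1$.
\end{lem}

\begin{proof}
In \eqref{eq:X}, rename $w=v_3$ and $v=v_4$, and expand the two starred generators by \eqref{eq:expand}:
\[v_3^*=\sum_{v_1,b_2,b_4}s(v_3^*b_2^*v_1^*b_4^*)\,b_4v_1b_2,\qquad
v_4^*=\sum_{v_2,b_1,b_3}s(v_4^*b_3^*v_2^*b_1^*)\,b_1v_2b_3.\]
Since $s$ is a trace, the last factor of \eqref{eq:X} becomes
\[s\bigl(v_1\,(b_2x_1b_1)\,v_2\,(b_3x_2)\,v_3\,x_3\,v_4\,(x_4b_4)\bigr).\]
By \eqref{eq:slide}, we may replace $b_2x_1b_1$, $b_3x_2$ and $x_4b_4$ by $x_1$, $x_2$ and $x_4$, provided that we replace $x_1^*$, $x_2^*$ and $x_4^*$ by $b_1x_1^*b_2$, $x_2^*b_3$ and $b_4x_4^*$. This gives \eqref{eq:square}.

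The shift preserves the first two factors, as $z$ is central in $A$ and $t$ and $s$ are traces. It exchanges the last two factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By $(\mathrm{K}_4)$ there is $z\in Z(A)$ such that $\rho(z)\neq0$ and $t(za^4)=0$ for all $a\in A$. Group the terms \eqref{eq:square} into orbits under the shift. An orbit with two or four elements contributes zero, because $\car(K)=2$. For an orbit with one element, all the $b_i$ are equal to some $b$ and all the $x_i$ to some $x$, so the first factor is $t(z(bx^*)^4)=0$. Hence $X(z)=0$, and Theorem \ref{thm:trace} shows that $\ell(B)-\ell(A)$ is zero in $K$.

The congruence for the centres follows from Lemma \ref{lem:HH0}, since the centre of a symmetric algebra is dual to its $\HH_0$.
\end{proof}

\section{Algebras in characteristic 3}\label{sec:three}

We now cut the product of four generators in \eqref{eq:X} into two products of three. For $z\in Z(A)$, let $\Theta(z)$ be the sum of the products
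\begin{equation}\label{eq:hexagon}
t(z\,x_1^*y_3^*\,x_2^*y_1^*\,x_3^*y_2^*)\ s(v_1^*x_1\,v_2^*x_2\,v_3^*x_3)\ s(v_1y_1\,v_2y_2\,v_3y_3)
\end{equation}
over all families $(v_i,x_i,y_i)_{i\in\mathbb Z/3}$ of elements of $V\times\B\times\B$. Each of the three factors is invariant under the shift $i\mapsto i+1$.

\begin{lem}\label{lem:hexagon}
In every characteristic, $X(z)=\rho(z)\tau+\Theta(z)$. Consequently
\[\rho(z)\bigl(\ell(B)-\ell(A)\bigr)=3\rho(z)\tau+\Theta(z).\]
\end{lem}

\begin{proof}
Apply \eqref{eq:expand} to $\lambda=w^*x_1v^*x_2$ in \eqref{eq:X}. This gives $X(z)=X_0+X_1$, where
\begin{align*}
X_0&=\sum t(z\,x_1^*x_2^*x_3^*x_4^*)\ s\bigl(E(w^*x_1v^*x_2)\,wx_3vx_4\bigr),\\
X_1&=\sum t(z\,x_1^*x_2^*x_3^*x_4^*)\ s(w^*x_1v^*x_2\,b^*u^*a^*)\ s(aub\,wx_3vx_4).
\end{align*}

Using \eqref{eq:face} in the opposite direction, we obtain
\[X_0=\sum_{v,b}\varphi_{v,b}\Bigl(\sum_{w,a}z\,E(w^*a^*v^*b)\,aw\Bigr).\]
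Modulo $[A,P]$, the inner sum is $z\sum_{w,a}aw\,E(w^*a^*v^*b)$, which equals $zv^*b$ by \eqref{eq:casimir}. Thus $X_0$ is the trace of multiplication by $z$ on $P_\natural$, that is, $\rho(z)\tau$.

In $X_1$, the last factor is $s(wx_3\,v\,(x_4a)\,ub)$. By \eqref{eq:slide}, we may replace $x_2b^*$ and $x_4a$ by $x_2$ and $x_4$, provided that we replace $x_2^*$ and $x_4^*$ by $b^*x_2^*$ and $ax_4^*$. We may also exchange $a$ and $a^*$. Therefore
\[X_1=\sum t(z\,x_1^*b^*\,x_2^*x_3^*\,a^*x_4^*)\ s(w^*x_1\,v^*x_2\,u^*a)\ s(wx_3\,vx_4\,ub).\]
Renaming $(w,v,u)$ as $(v_1,v_2,v_3)$, then $(x_3,x_4,b)$ as $(y_1,y_2,y_3)$, and then $a$ as $x_3$, we find $X_1=\Theta(z)$. The second formula follows from Theorem \ref{thm:trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By $(\mathrm{K}_3)$ there is $z\in Z(A)$ such that $\rho(z)\neq0$ and $t(za^3)=0$ for all $a\in A$. The orbits of the shift with three elements contribute zero to $\Theta(z)$, because $\car(K)=3$. For a fixed family, the first factor of \eqref{eq:hexagon} has the form $t(z(x^*y^*)^3)$ and vanishes. Hence $\Theta(z)=0$, and Lemma \ref{lem:hexagon} shows that $\ell(B)-\ell(A)$ is zero in $K$. The statement on centres follows as in characteristic $2$.
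\end{proof}

\section{Blocks of finite groups}\label{sec:blocks}

Let $\car(K)=p>0$, let $G$ be a finite group and let $A=KGb$ be a block with defect group $D$. Let $\mathcal O$ be a complete discrete valuation ring of characteristic zero with residue field $K$ that contains the $|G|$-th roots of unity, and let $\hat b\in\mathcal OG$ be the central idempotent lifting $b$. For $g\in G$, we write $g_p$ for the $p$-part of $g$ and $C_g^+$ for the sum of the elements in its conjugacy class $C_g$. We use the following standard facts, see \cite[Chapters 3--5]{N}.
\begin{enumerate}[(a)]
\item There is a $p$-regular element $y$ such that $D$ is a Sylow $p$-subgroup of $C_G(y)$ and $C_y^+b$ is invertible in $Z(A)$.
\item If $h_p$ is not conjugate to an element of $D$, then $\chi(h)=0$ for all $\chi\in\Irr(b)$.
\item If $g_p$ and $h_p$ are not conjugate, then $\sum_{\chi\in\Irr(b)}\chi(g)\chi(h^{-1})=0$.
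\end{enumerate}

\begin{prp}\label{prop:blocks}
Let $q>1$ be a power of $p$. Suppose that some $u\in Z(D)$ is not $G$-conjugate to the $q$-th power of an element of $D$. Then $A$ satisfies $(\mathrm{K}_q)$.
\end{prp}

\begin{proof}
Since $u\neq1$, the block is not simple. Take $y$ as in (a), set $g=uy$ and $z=C_g^+b$, and let $\chi\in\Irr(b)$ have height zero.

We first check that $z$ is invertible. As $D\subseteq C_G(g)\subseteq C_G(y)$, the integers $|C_g|$, $|C_y|$ and $\chi(1)$ have the same $p$-part. By (a), $|C_y|\chi(y)/\chi(1)$ is a unit of $\mathcal O$, hence so is $\chi(y)$. Moreover $\chi(g)$ and $\chi(y)$ have the same image in $K$. Therefore $|C_g|\chi(g)/\chi(1)$ is a unit, and its image in $K$ is $\rho(z)$.

Let $t(a)$ be the coefficient of $1$ in $a\in A$. Then $t(z\,\cdot)$ is a symmetrising form. The map $a\mapsto t(za^q)$ is additive and semilinear, so it is enough to show that it vanishes on $bh$ for all $h\in G$.

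First suppose that $h_p$ is not conjugate to an element of $D$. By (b), every ordinary irreducible character of $G$ vanishes on $\hat bh$. Since $\mathcal OG/[\mathcal OG,\mathcal OG]$ is free over $\mathcal O$, it follows that $\hat bh\in[\mathcal OG,\mathcal OG]$. Hence $bh$ and $(bh)^q$ lie in $[A,A]$, and $t(z(bh)^q)=0$.

Now suppose that $h_p$ is conjugate to an element of $D$. By hypothesis, $g_p=u$ is not conjugate to the $p$-part of $h^{-q}$. The scalar $t(z(bh)^q)$ is the image in $K$ of the coefficient of $1$ in $C_g^+\hat bh^q$. This coefficient is
\[\frac{|C_g|}{|G|}\sum_{\chi\in\Irr(b)}\chi(g)\chi(h^q),\]
which is zero by (c).
\end{proof}

Combining this with Theorem \ref{thm:main}, we get the following result.

\begin{cor}\label{cor:blocks}
Let $(p,q)$ be $(2,4)$ or $(3,3)$, and let $A$ be a $p$-block of a finite group $G$ with defect group $D$. Suppose that some element of $Z(D)$ is not $G$-conjugate to the $q$-th power of an element of $D$; for instance, suppose that $D$ is non-trivial of exponent dividing $q$. If $B$ has no simple direct factor and is stably equivalent of Morita type to $A$, then
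\[\ell(A)\equiv\ell(B)\pmod p.\]
If $B$ is also a block, then the numbers of ordinary irreducible characters of $A$ and $B$ are congruent modulo $p$.
\end{cor}

\begin{rmk}
A $p$-element $g$ of $\GL_q(K)$ satisfies $g^q=1$. The corollary therefore covers all blocks of positive defect of the finite subgroups of $\GL_4(K)$ in characteristic $2$ and of $\GL_3(K)$ in characteristic $3$. Among these groups are the Suzuki groups and the groups $\mathrm{SU}_3(2^n)$ and $\mathrm{SU}_3(3^n)$. For the stable equivalences given by Green correspondence in these groups, the equality of the numbers of simple modules is known \cite{BM}, and it is also a case of the blockwise Alperin weight conjecture, which is the subject of \cite{O1}. The point of the corollary is that $B$ need not be a block and that the equivalence is arbitrary.
\end{rmk}

\begin{rmk}
Lemmas \ref{lem:square} and \ref{lem:hexagon} hold with no hypothesis on powers, but we cannot evaluate the fixed terms when $(\mathrm{K}_q)$ fails. The argument gives nothing for primes $p\geqslant5$, since a lattice in the plane has no rotation of such an order. We do not know whether the congruences of Theorem \ref{thm:main} can be improved to equalities.
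\end{rmk}

\begin{thebibliography}{LCLX}

\bibitem[AZ]{AZ} M.~Antipov and A.~Zvonareva, \emph{On stably biserial algebras and the Auslander--Reiten conjecture for special biserial algebras}, arXiv:1711.05021.

\bibitem[ARS]{ARS} M.~Auslander, I.~Reiten and S.~O.~Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem[BM]{BM} H.~I.~Blau and G.~O.~Michler, \emph{Modular representation theory of finite groups with T.I. Sylow $p$-subgroups}, Trans. Amer. Math. Soc. \textbf{319} (1990), 417--468.

\bibitem[CPX]{CPX} H.~Chen, S.~Pan and C.~Xi, \emph{Inductions and restrictions for stable equivalences of Morita type}, arXiv:1012.2170.

\bibitem[DMV]{DMV} A.~S.~Dugas and R.~Mart\'inez-Villa, \emph{A note on stable equivalences of Morita type}, J. Pure Appl. Algebra \textbf{208} (2007), 421--433.

\bibitem[FHK]{FHK} M.~Fukuma, S.~Hosono and H.~Kawai, \emph{Lattice topological field theory in two dimensions}, Comm. Math. Phys. \textbf{161} (1994), 157--175.

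\bibitem[K]{K} B.~K\"ulshammer, \emph{Group-theoretical descriptions of ring-theoretical invariants of group algebras}, Progr. Math. \textbf{95}, Birkh\"auser, 1991, 425--442.

\bibitem[LCLX]{LCLX} N.~Li, P.~Chen, Y.~Liu and B.~Xing, \emph{Classification of Brauer graph algebras under stable equivalence of Morita type}, arXiv:2608.22715.

\bibitem[L]{L} Y.~Liu, \emph{Summands of stable equivalences of Morita type}, Comm. Algebra \textbf{36} (2008), 3778--3782.

\bibitem[LZZ]{LZZ} Y.~Liu, G.~Zhou and A.~Zimmermann, \emph{Higman ideal, stable Hochschild homology and Auslander--Reiten conjecture}, Math. Z. \textbf{270} (2012), 759--781.

\bibitem[MV1]{MV1} R.~Mart\'inez-Villa, \emph{The stable equivalence for algebras of finite representation type}, Comm. Algebra \textbf{13} (1985), 991--1018.

\bibitem[MV2]{MV2} R.~Mart\'inez-Villa, \emph{Properties that are left invariant under stable equivalence}, Comm. Algebra \textbf{18} (1990), 4141--4169.

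\bibitem[N]{N} G.~Navarro, \emph{Characters and blocks of finite groups}, Cambridge University Press, 1998.

\bibitem[O1]{O1} OpenAI, \emph{The blockwise Alperin weight conjecture}, preprint, 2026, github.com/openai/math.

\bibitem[O2]{O2} OpenAI, \emph{An explicit counterexample to the Auslander--Reiten conjecture}, preprint, 2026, github.com/openai/math.

\bibitem[P]{P} S.~Pan, \emph{Hochschild operations and other invariants of stable equivalences of Morita type}, arXiv:2611.32253.

\bibitem[T]{T} R.~Taillefer, \emph{First Hochschild cohomology group and stable equivalence classification of Morita type of some tame symmetric algebras}, arXiv preprint, 2017.

\bibitem[ZZ]{ZZ} G.~Zhou and A.~Zimmermann, \emph{Classifying tame blocks and related algebras up to stable equivalences of Morita type}, arXiv:1005.0222.

\bibitem[ZZ2]{ZZ2} G.~Zhou and A.~Zimmermann, \emph{Auslander--Reiten conjecture for symmetric algebras of polynomial growth}, arXiv:1005.1150.

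\end{thebibliography}

\end{document}
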